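# Exact Detours as Fast as Exact Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact Detour asks whether a graph has a simple s–t path of length exactly dist(s,t)+k. We solve it in undirected graphs in randomized time 1.657^k·poly(n), improving the 1.853^k·poly(n) bound of Akmal, Vassilevska Williams, Williams and Xu. This matches the best known bound for the special case of finding an s–t path of length exactly k. For directed graphs we give a deterministic (2+ε)^k·poly(n) algorithm, where the previous base was 4 even with randomness. We also reduce undirected Longest Detour to Long Cycle with a linear change of parameter, so a recent subexponential algorithm for Long Cycle applies to it.

## 1. Introduction

Paths are simple, length counts edges, and logarithms are binary. Given an n-vertex graph, vertices s and t, and an integer k, we ask for an s–t path whose length is

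- exactly k (**Exact (s,t)-Path**);
- at least k (**Long (s,t)-Path**);
- exactly dist(s,t)+k (**Exact Detour**, also called k-Detour);
- at least dist(s,t)+k (**Longest Detour**).

### Previous results

We omit polynomial factors in this subsection. Put

$$\gamma=\frac{4}{1+\sqrt2}=1.65685\ldots$$

Exact (s,t)-Path can be solved in randomized time γ^k in undirected graphs, by the narrow sieve of Björklund, Husfeldt, Kaski and Koivisto [4]. In directed graphs it takes randomized time 2^k (Williams [11]) or deterministic time 2^{k+o(k)} (Nederlof [9]).

Bezáková, Curticapean, Dell and Fomin [2] reduced Exact Detour to Exact (s,t)-Path with parameter 2k+1. For undirected graphs, Akmal, Vassilevska Williams, Williams and Xu [1] lowered this parameter to 3k/2+1. With a further idea they obtained their main theorem, the bound 1.853^k. They asked whether the detour problem can be solved as quickly as the path problem.

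Recently Ajaykrishnan E S, Lokshtanov, Saurabh and Xue [5] gave 2^{o(k)} algorithms for two undirected problems: finding a k-vertex path anywhere in the graph, and finding a cycle of length at least k. See also [8]. These theorems do not cover Exact (s,t)-Path, so they cannot be substituted into the reductions of [1, 2]. The algorithms of [5] stop as soon as they meet any long path or cycle, which does not decide whether an s–t path of a prescribed length exists. To our knowledge, γ^k remains the best bound for undirected Exact (s,t)-Path, and 1.853^k the best for undirected Exact Detour.

### New results

**Theorem 1.** Undirected Exact Detour has a randomized algorithm with one-sided error and running time

$$\gamma^k\, n^{O(\log(2+k/\log n))}.$$

For every fixed ε∈(0,1/2), this is at most (γ+ε)^k n^{O(log(1/ε))}. In particular, the problem can be solved in time **1.657^k·poly(n)**. In bipartite graphs, γ can be replaced by √2.

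**Theorem 2.** For every fixed ε∈(0,1/2), Exact Detour in directed or undirected graphs has a deterministic algorithm with running time (2+ε)^k n^{O(log(1/ε))}.

**Theorem 3.** Undirected Longest Detour can be solved in deterministic polynomial time using queries to undirected Long (s,t)-Path with parameter at most 2k+1. Consequently, the Long Cycle theorem of [5] gives a randomized algorithm with running time $2^{O(k\log\log k/(\log k)^{1/4})}\,\mathrm{poly}(n)$.

| Problem | Previous best | This paper |
|---|---|---|
| Exact Detour, undirected, randomized | 1.853^k [1] | 1.657^k |
| Exact Detour, undirected, deterministic | 2.829^k ([1] with [9]) | (2+ε)^k |
| Exact Detour, directed | 4^k randomized [2], 4^{k+o(k)} deterministic ([2] with [9]) | (2+ε)^k deterministic |
| Longest Detour, undirected, randomized | 3.432^k [1] | 2^{o(k)}, using [5] |

An s–t path of length k is a detour with parameter k−dist(s,t) ≤ k. So a base below γ in Theorem 1, or below 2 in Theorem 2, would also improve the corresponding bound for Exact (s,t)-Path. In this sense we answer the question of [1], up to an arbitrarily small ε in the base.

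The algorithms for Theorems 1 and 2 use exponential space. We have not optimized the polynomial factors; for the base 1.657 our analysis gives degree a few hundred.

The proof of Theorem 1 is self-contained apart from the Schwartz–Zippel lemma. Only the last sentence of Theorem 3 depends on the preprint [5].

### Method

The algorithms of [1, 2] split a solution where it passes only once between consecutive breadth-first-search levels. A piece can then span Θ(k) levels, and every level adds one vertex to the exponent. We make two changes.

First, we also split at cuts that the solution crosses many times, and enumerate the crossing edges. Section 2 shows that at all but O(log n·log k) cuts, the excess length lying outside a piece pays for this enumeration.

Second, a piece is now a collection of disjoint paths, and the narrow sieve cannot prescribe how their ends are paired. We therefore store no pairing. We multiply the generating polynomials of the pieces, with weights that do not depend on edge directions. Unwanted cycles then cancel in characteristic two, even when they run through several pieces.

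Cancellation by cycle reversal is due to Björklund [3]. Within one piece we use the labels of [4], in a determinant form based on the odd sieving of Eiben, Koana and Wahlström [6].

## 2. Splitting a detour

This section applies to directed graphs, and to undirected graphs with each edge viewed as two opposite arcs.

Delete the vertices not reachable from s. Write d(v)=dist(s,v) and D=d(t). We may assume that D≥1 and D+k<n, as the other cases are trivial.

The *level* of v is min{d(v),D}. An arc raises the level by at most one. For 0≤i<j≤D+1, the *block* V_{ij} is the set of vertices with level in [i,j). *Cut i* separates the levels below i from the remaining levels. No arc crosses cut 0 or cut D+1. A *cut sequence* is a set I⊆{0,…,D+1} that contains 0 and D+1.

For an integer λ≥1, which will be the price of one crossing arc, define

$$K=k+7\lambda+4\lambda\lceil\log(1+k/\lambda)\rceil. \tag{1}$$

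**Lemma 4.** Let P be an s–t path of length D+k. Let c_i be the number of its arcs that cross cut i, in either direction. There is a cut sequence I such that all consecutive elements i<j of I satisfy

$$|V(P)\cap V_{ij}|+\lambda(c_i+c_j)\le K.$$

*Proof.* Let n_i be the number of vertices of P at level i. We have n_i≥1 for 0≤i≤D. Put $k_i=\sum_{h<i}(n_h-1)$, so that

$$0=k_0\le k_1\le\dots\le k_{D+1}=k.$$

Let 1≤i≤D. Every upward crossing of cut i goes from level i−1 to level i. There is one more upward crossing than there are downward crossings. Hence c_i ≤ 2·min{n_{i−1},n_i}−1, that is,

$$c_i\le 2(k_{i+1}-k_i)+1\qquad\text{and}\qquad c_i\le 2(k_i-k_{i-1})+1. \tag{2}$$

Call cut i *left-bad* if λc_i>3λ+k_i, and *right-bad* if λc_i>3λ+k−k_i. Let I consist of the cuts that are neither. It contains 0 and D+1.

If i is left-bad, the first inequality in (2) gives 2λ(k_{i+1}−k_i)>2λ+k_i. Equivalently,

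$$2\lambda+k_{i+1}>\Bigl(1+\frac1{2\lambda}\Bigr)(2\lambda+k_i).$$

The sequence 2λ+k_i is nondecreasing and runs from 2λ to 2λ+k. Since (1+1/(2λ))^{2λ}≥2, there are at most 2λ·log(1+k/λ) left-bad cuts.

If i is right-bad, the second inequality in (2) gives

$$2\lambda+k-k_{i-1}>\Bigl(1+\frac1{2\lambda}\Bigr)(2\lambda+k-k_i).$$

So the same bound holds for the number of right-bad cuts.

Consecutive elements i<j of I therefore satisfy j−i ≤ 1+4λ·log(1+k/λ). Since i is not left-bad and j is not right-bad,

$$
\begin{aligned}
|V(P)\cap V_{ij}|+\lambda c_i+\lambda c_j
&\le (j-i+k_j-k_i)+(3\lambda+k_i)+(3\lambda+k-k_j)\\
&=k+6\lambda+(j-i)\;\le\; K. \qquad\blacksquare
\end{aligned}
$$

We will take λ=Θ(log n). For 0<δ≤1 and x≥0 we have

$$\log(1+x)\le\log(1+\delta x)+\log(1/\delta)\le 1.5\,\delta x+\log(1/\delta).$$

Substituting in (1) gives

$$K\le(1+6\delta)k+\lambda\bigl(11+4\log(1/\delta)\bigr). \tag{3}$$

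## 3. Undirected graphs: proof of Theorem 1

Let G be a simple undirected graph. Set λ=⌈6 log n⌉ and define K by (1). All polynomials are over a field 𝔽 of characteristic two with 60n≤|𝔽|<120n. In particular, determinants equal permanents.

### 3.1 Covers and their weights

An *arc* is an edge together with a direction. Let H be a subgraph of G and let A,B⊆V(H). An *(A,B)-cover* of H is a set F of arcs of H such that every v∈V(H) satisfies

$$\operatorname{indeg}_F(v)+[v\in A]=\operatorname{outdeg}_F(v)+[v\in B]\le1. \tag{4}$$

Here [·] is 1 if the condition holds and 0 otherwise.

Thus F is a vertex-disjoint union of directed cycles and of p(F)=|A∖B| directed paths from A∖B to B∖A. It avoids A∩B, and it need not use every vertex. A cycle of length two is called a *digon*.

We use variables x_e and a_e for each edge e, and variables y_{f,l} for each vertex or edge f and each l≤2n. An arc uses the variables of its underlying edge. Write x^F for the product of x_e over the arcs of F.

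Let χ colour the vertices of G red and blue. The *labels* of F are:

- each red vertex incident with an arc of F;
- the underlying edge of each arc of F with two blue ends, counted with multiplicity.

Let ρ_χ(F) be the number of labels. Let σ_v(F) be the sum of a_e over the arcs of F incident with v. Define

$$\omega_\chi(F)=\Bigl(\prod_{\text{vertex labels }v}\sigma_v(F)\Bigr)\cdot\det\,(y_{f,l})_{f\text{ a label of }F,\ 1\le l\le\rho_\chi(F)}.$$

The order of the rows is irrelevant in characteristic two. Empty products and empty determinants equal 1.

**Lemma 5.** If F contains a digon, then ω_χ(F)=0. Otherwise ω_χ(F) is a nonzero polynomial, and ω_χ(F), ρ_χ(F) and p(F) depend only on the underlying edge set of F.

*Proof.* Suppose F has a digon on the edge e. If an end v of e is red, then σ_v(F)=a_e+a_e=0. If both ends are blue, the matrix has two equal rows.

If F has no digon, each factor σ_v(F) is a sum of one or two distinct variables, and the matrix entries are distinct variables. So ω_χ(F)≠0. The labels and the sums σ_v(F) do not depend on directions. Finally, p(F) is half the number of vertices of degree one. ∎

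**Lemma 6.** Given H, A, B, χ, integers m≤n and ρ≤2n, and values in 𝔽 for the variables, we can compute in time 2^ρ·poly(n) the sum

$$\sum_F x^F\omega_\chi(F)$$

over all (A,B)-covers F of H with |F|=m and ρ_χ(F)=ρ.

*Proof.* Assume |A|=|B|, since otherwise there is no cover. Introduce new variables z_1, z_2, X_1,…,X_ρ, and put $\theta_f=\sum_{l=1}^{\rho}y_{f,l}X_l$.

Define a matrix M with rows indexed by V(H)∖B and columns indexed by V(H)∖A. Set M_{vv}=1 for v∉A∪B. For an edge e=uv of H, set

$$
M_{uv}=\begin{cases}
z_1z_2\,x_e\,\theta_e&\text{if }u,v\text{ are both blue},\\[3pt]
z_1z_2^{[v\text{ red}]}\,x_e\displaystyle\prod_{w\in\{u,v\},\ w\text{ red}}(1+a_e\theta_w)&\text{otherwise.}
\end{cases}
$$

All other entries are zero.

The nonzero terms of det M correspond bijectively to the (A,B)-covers. A bijection π from rows to columns gives the cover consisting of the arcs (u,π(u)) with π(u)≠u.

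Multiply det M by z_2 once for each red vertex of A∖B. A vertex is incident with F exactly when it has an incoming arc or belongs to A∖B, and these two cases are exclusive. So the term of F now has degree |F| in z_1 and degree ρ_χ(F) in z_2. Let Q(X) be the coefficient of $z_1^mz_2^\rho$.

We claim that the coefficient of X_1⋯X_ρ in Q is the required sum. This coefficient is unchanged by reduction modulo X_1²,…,X_ρ². After this reduction θ_f²=0 for every f, because the characteristic is two. So the term of F becomes

$$x^F\prod_{\text{edge labels }e}\theta_e\prod_{\text{vertex labels }v}\bigl(1+\sigma_v(F)\theta_v\bigr).$$

There are ρ factors involving X, each of degree at most one in X. To obtain X_1⋯X_ρ we must take the linear part of every factor. The resulting coefficient is x^F, times the product of the σ_v(F), times the permanent of (y_{f,l}). This equals x^Fω_χ(F), which proves the claim.

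To extract the coefficient, use

$$[X_1\cdots X_\rho]\,Q=\sum_{J\subseteq\{1,\dots,\rho\}}[\tau^\rho]\,Q(\tau\mathbf 1_J),$$

where $\mathbf 1_J$ is the indicator vector of J and the brackets denote coefficients. The identity holds because a degree-ρ monomial involving r distinct variables is counted 2^{ρ−r} times.

Each summand is a coefficient of a determinant that has degree at most 2n in each of z_1, z_2 and τ. Interpolation computes it in polynomial time. ∎

### 3.2 Random colourings

For 0≤m≤n, choose an integer β_m∈[0,m] that maximizes $\binom m\beta2^{\beta/2}$. Put

$$\pi_m=2^{-m}\binom m{\beta_m},\qquad R_m=\lceil4n/\pi_m\rceil.$$

Since $\sum_\beta\binom m\beta2^{\beta/2}=(1+\sqrt2)^m$, we have

$$R_m\,2^{m-\beta_m/2}\le\frac{5n\cdot4^m}{\binom m{\beta_m}2^{\beta_m/2}}\le5n(m+1)\gamma^m. \tag{5}$$

Draw independent uniformly random colourings χ_1,χ_2,… of V(G), and introduce variables ζ_1,ζ_2,…. For a cover F with m arcs, define

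$$\Omega(F)=\sum_{r=1}^{R_m}\zeta_r\cdot\bigl[\rho_{\chi_r}(F)\le m-\beta_m/2+p(F)\bigr]\cdot\omega_{\chi_r}(F).$$

We will only use this for m≤K. By (5), γ^K·poly(n) colourings suffice.

**Lemma 7.**

(a) If F contains a digon, then Ω(F)=0. Otherwise Ω(F) depends only on the underlying edge set of F.

(b) If F is a fixed cover without cycles, then Ω(F) is a nonzero polynomial with probability at least 1−exp(−4n).

(c) Given values for the variables, the sum of x^FΩ(F) over all (A,B)-covers F of H with m arcs can be computed in time γ^m·2^{|A|}·poly(n).

*Proof.* Part (a) follows from Lemma 5.

For (b), fix a colouring χ. Suppose F has m_1 edges with two red ends, m_2 edges with two blue ends, and β bichromatic edges. Suppose that g of its 2p(F) path ends are red. Counting incidences, F has m_1+β/2+g/2 red vertices. Therefore

$$\rho_\chi(F)=m_1+m_2+\beta/2+g/2\le m-\beta/2+p(F).$$

The edges of a forest are bichromatic independently, each with probability 1/2. So β=β_m with probability π_m. This happens for at least one of the R_m colourings with probability at least 1−exp(−4n). In that case the coefficient of the corresponding ζ_r is nonzero, by Lemma 5.

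For (c), note that p(F)=|A∖B| for every cover in the sum. Apply Lemma 6 for each r≤R_m and each ρ≤m−β_m/2+|A∖B|, and use (5). ∎

### 3.3 One polynomial for the whole graph

Let F be an ({s},{t})-cover of G. It consists of an s–t path together with disjoint cycles. Write F^i for its arcs crossing cut i, and F_{ij} for its arcs with both ends in V_{ij}.

An undirected edge joins equal or consecutive levels. So for any cut sequence I, the set F is partitioned by the sets F^i with i∈I and the sets F_{ij} with i<j consecutive in I. Each F_{ij} is a cover of G[V_{ij}] for suitable A and B.

Call the pair (F,I) *admissible* if

1. |F|=D+k;
2. no F^i with i∈I contains a digon;
3. |F_{ij}|+λ(|F^i|+|F^j|)≤K for all consecutive i<j in I.

With new variables ξ_1,…,ξ_{D+1}, define

$$\Phi=\sum_{(F,I)\text{ admissible}}x^F\prod_{i<j\text{ consecutive in }I}\xi_j\,\Omega(F_{ij}).$$

**Lemma 8.** If G has no s–t path of length D+k, then Φ=0. If G has such a path, then Φ≠0 with probability at least 1−n·exp(−4n) over the colourings. The degree of Φ is at most 6n.

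*Proof.* Consider an admissible pair (F,I). If F has a digon, then by condition 2 the digon lies inside one of the blocks of I. The term of (F,I) vanishes by Lemma 7(a).

Now suppose that F has a cycle but no digon. Fix an order on V(G). Among the cycles of F, reverse the one containing the smallest vertex, and call the result F′. The reversed cycle has length at least three, so F′≠F. The same operation takes F′ back to F.

The covers F and F′ have the same underlying edges. Hence (F′,I) is admissible, and by Lemma 7(a) it contributes the same term as (F,I). The two terms cancel.

Only the pairs (P,I) in which P is an s–t path of length D+k remain. This proves the first statement.

Distinct remaining pairs have distinct monomials in the x and ξ variables, and Ω does not involve those variables. So Φ≠0 as soon as one admissible pair (P,I) has Ω(P_{ij})≠0 for all its blocks.

Given a solution P, take I from Lemma 4. Since |P_{ij}|≤|V(P)∩V_{ij}|, the pair (P,I) is admissible. It does not depend on the colourings, and it has at most n blocks. Lemma 7(b) and a union bound give the second statement.

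Finally, each term has degree at most n in each of the four groups of variables x, a, ξ and ζ. It has degree at most 2n in the y variables. ∎

**Lemma 9.** Φ can be evaluated at a given point in time γ^K·poly(n).

*Proof.* A *state* at cut i is a digon-free set S of arcs crossing cut i with λ|S|≤K. The only state at cut 0 or cut D+1 is the empty set.

Take i<j, a state S at cut i, and a state S′ at cut j. Form two lists:

- A lists the heads of arcs of S∪S′ that lie in V_{ij}, together with s if i=0.
- B lists the tails of arcs of S∪S′ that lie in V_{ij}, together with t if j=D+1.

If either list repeats a vertex, put Z(i,j,S,S′,m)=0. Otherwise put

$$Z(i,j,S,S',m)=\sum_{F'}x^{F'}\Omega(F'),$$

where F′ ranges over the (A,B)-covers of G[V_{ij}] with m arcs.

Fix a cut sequence and a state at each of its cuts. Condition (4) is checked one vertex at a time. So an arc set with these states is an ({s},{t})-cover of G exactly when, in every block, the lists A and B have no repetition and the arcs inside the block form an (A,B)-cover. The choices in different blocks are independent.

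It follows that Φ=T(D+1,∅,D+k), where T is defined as follows. Set T(0,∅,ℓ)=[ℓ=0]. For j≥1, set

$$T(j,S',\ell)=\xi_j\,x^{S'}\sum_{i<j}\ \sum_{\substack{S,\ m\\ m+\lambda(|S|+|S'|)\le K}}T(i,S,\ell-m-|S'|)\;Z(i,j,S,S',m).$$

Here S ranges over the states at cut i, and entries with a negative last argument are zero.

For the running time, fix i, j, ℓ, m and w=|S|+|S′|. There are polynomially many such choices. The pair (S,S′) is determined by a set of w arcs, so there are at most n^{2w} pairs. Each pair has |A|≤w+1. By Lemma 7(c), the work for these pairs is at most

$$(2n^2)^w\gamma^m\,\mathrm{poly}(n)\le\gamma^{\lambda w+m}\,\mathrm{poly}(n)\le\gamma^K\,\mathrm{poly}(n).$$

The first inequality uses γ^λ ≥ (√2)^λ ≥ n³ ≥ 2n². ∎

### 3.4 The algorithm

Draw the colourings, evaluate Φ at a uniformly random point over 𝔽, and accept if the value is nonzero.

By Lemma 8, a no-instance is never accepted. By Lemma 8 and the Schwartz–Zippel lemma, a yes-instance is rejected with probability at most n·exp(−4n)+1/10<1/3.

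By Lemma 9 and (1), the running time is

$$\gamma^K\,\mathrm{poly}(n)=\gamma^kn^{O(\log(2+k/\log n))}.$$

By (3), it is also at most $\gamma^{(1+6\delta)k}n^{O(\log(2/\delta))}$ for every δ∈(0,1]. Taking δ to be a small constant multiple of ε gives the second bound in Theorem 1. Taking δ=2^{−16} gives γ^{1+6δ}<1.657.

If G is bipartite, set R_m=1 and β_m=m, and let χ_1 be a proper two-colouring. Every edge is then bichromatic, so the conclusion of Lemma 7(b) always holds. The left side of (5) equals (√2)^m, and the rest of the proof applies with √2 in place of γ. This proves Theorem 1. ∎

## 4. Directed graphs: proof of Theorem 2

We use Nederlof's dynamic representative sets, in the following special case.

**Theorem (Nederlof [9]).** Fix a universe of size n and an integer m. There is a deterministic data structure for families of sets of size at most m. Starting from the families ∅ and {∅}, it supports:

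- the union of two families;
- the operation 𝓕∗v = {X∪{v} : X∈𝓕, v∉X};
- testing whether a family is nonempty.

Preprocessing and each operation take time $2^{m+O(\sqrt m\log^2m)}\,\mathrm{poly}(n)$.

A *linkage* is a set of vertex-disjoint directed paths, where single vertices count as paths. Its *type* consists of its number of vertices and the set of pairs (first vertex, last vertex) of its paths.

**Lemma 10.** Whether a digraph has a linkage of a given type with m vertices can be decided deterministically in time 2^{m+o(m)}·poly(n).

*Proof.* Order the pairs as (u_1,v_1),…,(u_p,v_p). Consider linkages with b vertices that consist of a u_h–v_h path for each h<r, together with a u_r–v path. Let 𝓕(r,v,b) be the family of their vertex sets.

We have 𝓕(1,u_1,1)={{u_1}}. The family 𝓕(1,u_1,b) is empty for b≠1, and every family with b=0 is empty. The other families satisfy

$$
\begin{aligned}
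\mathcal F(r,u_r,b)&=\mathcal F(r-1,v_{r-1},b-1)*u_r&&(r>1),\\
\mathcal F(r,v,b)&=\Bigl(\bigcup_{\text{arcs }(u,v)}\mathcal F(r,u,b-1)\Bigr)*v&&(v\ne u_r).
\end{aligned}
$$

So polynomially many operations decide whether 𝓕(p,v_p,m) is nonempty. ∎

**Algorithm.** Set λ=⌈6 log(n+1)⌉ and define K by (1). We compute sets 𝒯_0,…,𝒯_{D+1} of types. The set 𝒯_0 contains only the type of the empty linkage.

For j=1,…,D+1, for each i<j, and for all integers m≥1 and w≥0 with m+λw≤K, enumerate:

1. a type in 𝒯_i with at most w+1 pairs;
2. a type with m vertices and at most w+1 pairs that is realized in G[V_{ij}], tested by Lemma 10;
3. a way to join the paths of the two linkages into longer paths, using arcs of G from the last vertex of one path to the first vertex of another.

The resulting type depends only on the two types and the joining arcs. Add it to 𝒯_j.

Accept if 𝒯_{D+1} contains the type with the single pair (s,t) and D+k+1 vertices.

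**Soundness.** By induction, every type in 𝒯_j is realized on the levels below j. Indeed, the two linkages being joined lie on disjoint sets of levels, so their paths are vertex-disjoint.

**Completeness.** Let P be a solution and take I from Lemma 4. We show by induction over j∈I that 𝒯_j contains the type formed by the maximal subpaths of P on the levels below j. This holds for j=0.

Let i<j be consecutive in I. Put w=c_i+c_j and m=|V(P)∩V_{ij}|, so that m+λw≤K. A maximal subpath of P in V_{ij} either starts at s or is entered by an arc crossing cut i or cut j. So there are at most w+1 such subpaths. The same bound holds for the maximal subpaths on the levels below i.

Both types are therefore enumerated. Joining them by the arcs of P that run between them gives the required type in 𝒯_j. For j=D+1, this is the type of P.

**Running time.** Store each 𝒯_i without duplicates, grouped by the number of pairs. For fixed i, j, m and w, each of the three enumerations has at most (n+1)^{2w+O(1)} choices. In the third, each of at most 2w+2 paths chooses a successor or none. The work is therefore at most

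$$(n+1)^{6w}\,2^{m+o(m)}\,\mathrm{poly}(n)\le2^{K+o(K)}\,\mathrm{poly}(n).$$

For fixed δ>0, this is O(2^{(1+δ)K})·poly(n). Applying (3), with δ a small constant multiple of ε, proves Theorem 2. ∎

## 5. Longest Detour: proof of Theorem 3

The reduction of Fomin et al. [7], used in [1], calls Exact Detour with parameters up to 2k. We avoid exact-length queries altogether. As in [7], we use the theorem of Robertson and Seymour [10] that vertex-disjoint paths between a fixed number of terminal pairs can be found in polynomial time in undirected graphs.

Assume that G is connected and k≥1, and put q=⌈k/2⌉. The *excess* of an x–y path is its length minus (d(y)−d(x)). An edge contributes 0, 1 or 2 to the excess, according to whether it raises, preserves or lowers d. We must decide whether some s–t path has excess at least k.

### Step 1: large drops

Test whether some s–t path visits a vertex u and later a vertex v with d(u)−d(v)≥q. After guessing u, v and their successors on the path, this is a disjoint paths problem with at most three pairs.

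Such a path has excess at least 2q≥k, so we accept if one exists. From now on, assume that none exists.

### Step 2: dynamic programming

Let G_i be the subgraph induced by {v : d(v)≥i}. For a vertex x with i=d(x)≤D, let f(x) be the largest excess of an x–t path in G_i, capped at k. Set f(x)=−∞ if there is no such path. The answer is yes exactly when f(s)=k.

We compute f(x) in order of decreasing i. If D−i≤2q, then Long (s,t)-Path queries with parameter at most 2q+k≤2k+1 determine f(x).

If D−i>2q, we claim that f(x) is the maximum of the following candidates, where an empty maximum is −∞.

**(a)** Take j with i<j≤i+q, and an edge yy′ with d(y)=j−1 and d(y′)=j. Let g be the largest excess, capped at k, of an x–y path within {v : i≤d(v)<j}. Queries with parameter at most q+k determine g. The candidate is min{k, g+f(y′)}.

**(b)** In G_i, contract each connected component of G_{i+2q} to a single vertex. Let t* be the vertex containing t. If the resulting graph has an x–t* path of length at least 2q+k, include the candidate k.

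*No candidate exceeds f(x).* In (a), the two paths lie in disjoint vertex sets and can be joined by the edge yy′.

In (b), replace each internal contracted vertex of the path by a path through its component. We obtain a path in G_i of length at least 2q+k that ends on first entering the component of t. Its last vertex has distance i+2q from s, so its excess is at least k. Extend it to t inside that component.

*Some candidate equals f(x).* Let P be an x–t path in G_i attaining f(x). If P crosses one of the cuts i+1,…,i+q exactly once, then splitting P there shows that a candidate in (a) attains f(x).

Otherwise P crosses each of these q cuts downward. Prefixing a shortest s–x path turns P into an s–t path. By Step 1, all these downward crossings occur before P first reaches distance i+2q. The prefix of P up to that point therefore has length at least 4q≥2q+k.

After contraction, this prefix is still a path, and it ends at a contracted vertex. The rest of P becomes a walk to t* that avoids all earlier vertices of the prefix. Shortening that walk to a path shows that (b) supplies the candidate k.

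This proves the claim, and with it the first statement of Theorem 3. Combined with the 1.66^k·poly(n) algorithm for Long (s,t)-Path in [6], it already gives time 2.76^k·poly(n).

### Step 3: from paths to cycles

Suppose we want an x–y path of length at least ℓ≥1 in a graph H, where x and y are distinct and connected. Add a new vertex u adjacent to x and y. Keep only the 2-connected block containing u. This block contains every x–y path.

First ask whether the block minus u has a cycle of length at least 2ℓ. If it does, Menger's theorem gives two paths from u to that cycle that share only u. Delete u from them and add the longer arc of the cycle between their ends. The result is an x–y path of length at least ℓ.

Otherwise, replace x–u–y by a path of length 2ℓ. Every cycle of length at least 3ℓ must use this new path. So such a cycle exists exactly when the desired x–y path does.

Each query thus reduces to two Long Cycle queries with parameter O(k). We apply the following result.

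**Theorem ([5, Theorem 1.2]).** For ℓ≥64, there is a randomized algorithm with running time $2^{O(\ell\log\log\ell/(\log\ell)^{1/4})}\,\mathrm{poly}(n)$ that finds a cycle of length at least ℓ in an undirected graph with probability at least 2/3, if one exists. Every cycle it returns is valid.

That theorem rests on the tensor contraction bound quoted in [5, Lemma 3.4] from OpenAI's refutation of the Exponential Time Hypothesis. For ℓ<64, Long Cycle is solvable in polynomial time, for example by [6]. Repeating each query O(log n) times makes all answers correct with high probability. This proves Theorem 3. ∎
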